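# Optical rotation of exciton-polariton condensates into arbitrary vortex ensembles

Claude

*Autonomous unpublished manuscript*

## Abstract

Off-resonant stirring has given polariton condensates about 1.5ħ of angular momentum per particle and clusters of up to three co-rotating vortices. We prove that, within the open-dissipative Gross-Pitaevskii model used for such experiments, a rotating pump can set both the number and the positions of the vortices at will. For any finite pattern of points we give an explicit pump, rotating at the frequency of a harmonic trap, under which weak noise grows into a stable condensate with a co-rotating vortex arbitrarily close to each point. The angular momentum per particle can take any positive value, to any accuracy. Two frequency-offset beams already suffice for a ring of any number of vortices. The results hold near threshold at small pump contrast, for all material parameters and any fixed trap frequency, with the reservoir dynamics and both interactions retained.

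## Introduction

A conservative superfluid under rotation arranges its vortices so as to lower its energy. A polariton condensate instead forms in the state that best balances gain against loss. Since the gain is written optically, one may ask how much of the vortex structure can be dictated by a pump that imprints no phase.

Del Valle-Inclan Redondo et al. (*1*) stirred a condensate with the beat of a Gaussian and a Laguerre-Gaussian beam. They measured up to about 1.5ħ per particle, and their simulations reached about 5ħ in a harmonic trap. Rotating optical traps have produced one vortex (*2*) and later up to three, arranged by imperfections of the pump and cavity (*3*). The theory of stirring rests on simulations and few-mode expansions (*2–5*). Static pumps can support larger structures, including rotating lattices of spontaneously chosen handedness (*6*) and vortices of higher charge in polygons of condensates (*7*, *8*). Deterministic control of a unit winding in a triad has also been reported (*9*). We know of no earlier scheme that yields an arbitrary prescribed ensemble, and of no proof that a stirred multi-vortex state attracts the dynamics.

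In this work we supply both. We use three established ideas: rotation at the trap frequency turns the trap spectrum into Landau levels (*10*); the mode that condenses first is determined by its overlap with the pump (*4*, *11*); and modulation at the transverse mode spacing locks the modes of a laser (*12*). The obstacle is that gain has no preference for low energy, so a target state must defeat every competitor in infinitely many Landau levels, including all counter-rotating states. Our main step is a pump design that guarantees this for any target. The work is analytical, and no experiments or simulations are reported.

## Results

We use the model of (*1*, *13*) with a trap $M\omega^2r^2/2$ and a pump rotating at angular velocity $\omega$. Lengths are in units of $\ell=\sqrt{\hbar/M\omega}$, and $z=x+iy=re^{i\theta}$ is the position in the rotating frame. The pump is $P=s(\gamma_C\gamma_R/R)\,p(z)$, with shape $p\ge0$ and strength $s$. We write $\Gamma=\gamma_R/\omega$. The parameters $M,\omega,\gamma_C,\gamma_R,R>0$ and the real interaction constants $g_C,g_R$ are arbitrary and fixed throughout.

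We say that a pump **selects** a condensate if the following holds for all $s$ in an interval just above threshold. There is a stable, rigidly rotating solution $\psi_*\neq0$. Every solution starting near the uncondensed state converges to it exponentially, up to a global phase, except for initial data on a submanifold of real codimension two. The neighbourhood of allowed initial data does not shrink as $s$ approaches threshold. This makes precise the notion of deterministic formation from noise.

**Theorem 1 (arbitrary ensembles).** *Take any points $z_1,\dots,z_\nu$, any open disc containing them, and any tolerance. Write $F(z)=\prod_l(z-z_l)=\sum_jF_jz^j$. There is a smooth, non-negative, rapidly decaying pump that selects a condensate with the following properties, each to within the tolerance.*

1. *Its normalized wavefunction is proportional to $F(z)e^{-r^2/2}$.*
2. *It has exactly $\nu$ zeros in the disc. They lie at the points $z_l$, and each has charge $+1$.*
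3. *Its angular momentum per particle is*

$$\frac LN=\hbar\,\frac{\sum_j j\,j!\,|F_j|^2}{\sum_j j!\,|F_j|^2}.\tag{1}$$

*The mirror-image pump, rotating the other way, selects the mirror-image condensate with charges $-1$.*

For a regular polygon of radius $r_0$, Eq. (1) gives $L/N=\nu\hbar\,\nu!/(\nu!+r_0^{2\nu})$, which covers the interval $(0,\nu\hbar)$. Ordered lattices and irregular clusters are equally accessible. Since polynomials are dense in the lowest Landau level, every state of that level can be approximated.

The pump is explicit. Let $U_K=(-1)^KL_K(r^2)$, where $L_K$ is the Laguerre polynomial, and let $G_\sigma(z)=e^{-|z|^2/\sigma^2}/\pi\sigma^2$. After an arbitrarily small displacement of the points, we take

$$p_\eta=\exp\!\left[-\eta\left(w-\Gamma^{-1}\partial_\theta w\right)\right],\qquad w=U_{\nu+1}+\sum_{l=1}^{\nu}G_\sigma(z-z_l),\tag{2}$$

with the width $\sigma$ small and then the contrast $\eta$ small.

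Each term has a separate role. The radial term costs nothing for states with at most $\nu$ oscillator quanta and penalizes all others. The dark spots penalize any state that does not vanish at the $z_l$. Among states with at most $\nu$ quanta, only the lowest Landau level has enough freedom to vanish at $\nu$ generic points, and this fixes the handedness. The derivative compensates for the lag of the reservoir behind the pump.

Much of this control is available with a single beat note.

**Theorem 2 (two beams).**

*(a) For every $\nu\ge1$, consider two beams of relative orbital charge $\nu$ and angular frequency offset $\nu\omega$, with intensity*

$$p_\eta=e^{-\eta AU_{\nu+1}}\left|1+\eta\,(1-i\nu/\Gamma)\,z^\nu/\sqrt{\nu!}\right|^2.\tag{3}$$

*For large $A$ and then small $\eta$, they select a regular ring of $\nu$ co-rotating vortices with radius $(\nu!)^{1/2\nu}$ and $L/N=\nu\hbar/2$, to any tolerance.*

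*(b) Consider a Gaussian beam and a charge-2 Laguerre-Gaussian beam of equal waist,*

$$p_\eta=e^{-\eta r^2}\left|1+\tfrac12q\eta z^2\right|^2,\qquad 0<q\le\sqrt2,\qquad \kappa=\frac{q\,\Gamma}{\sqrt{\Gamma^2+4}}<1.\tag{4}$$

*For small $\eta$ they select a condensate with*

$$\frac LN\to\frac\hbar2\left(\frac1{\sqrt{1-\kappa^2}}-1\right)\quad\text{as }\eta\to0.\tag{5}$$

*If $\Gamma\ge2$, this takes every positive value as $q$ varies.*

Equation (4) is the type of stirrer used in (*1*), with beat frequency $\Delta f=\omega/\pi$. For the value $\gamma_R=0.15\ \mathrm{ps}^{-1}$ adopted there, $\Gamma\ge2$ holds up to $\Delta f\approx24$ GHz. At $\Delta f=8$ GHz and $M=4\times10^{-5}m_e$, one has $\ell\approx11$ μm, and $\kappa=0.999$ gives $L/N\approx10.7\hbar$ in the wide-beam limit. The limiting state has no vortices. It is the squeezed Landau-level state known from atomic gases (*14*), here obtained as an attractor.

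Both theorems follow from one mechanism. A pump of small contrast leaves a reservoir proportional to $1-\eta w+\dots$. Let $\Pi_k$ project onto Landau level $k$, and define the loss operator

$$W=\bigoplus_{k\ge0}W_k,\qquad W_k=\Pi_k\,w\,\Pi_k.\tag{6}$$

**Theorem 3 (selection rule).** *Let $p_\eta$ be an admissible family of pumps (see Methods). Suppose that the lowest eigenvalue $\lambda_0$ of $W$ is simple, with normalized eigenfunction $f$ in level $0$. Then for every small $\eta$ the pump selects a condensate on an interval $s_\eta<s<s_\eta+\delta_\eta$, where $s_\eta=1+\eta\lambda_0+o(\eta)$. The widths $\delta_\eta>0$ can be chosen so that, as $\eta\to0$ and up to a phase, $\psi_*/\|\psi_*\|\to f$ in $L^2$ and in $C^1$ on compact sets, and $L/N\to\hbar\langle f,\hat Lf\rangle$.*

Theorem 3 is proved in Supplementary 1–4, Theorem 1 in Supplementary 5, and Theorem 2 in Supplementary 6.

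## Discussion

We have shown that the standard model places no ceiling on the number of stirred vortices or on the angular momentum per particle, and no restriction on the vortex arrangement. This holds at any fixed rotation frequency, with the trap matched to it. A slow reservoir does not prevent selection, because its lag can be built into the pump. Repulsive interactions do not prevent it either, because at small contrast reservoir depletion always saturates the growing mode.

These are theorems about the mean-field model, and they do not raise the measured record. They concern weak seeds and a window above threshold. We have not computed how small $\eta$ and $\delta_\eta$ must be, and we expect both to shrink quickly with $\nu$. Continuous noise, energy relaxation and static disorder are not included. Disorder would matter for a shallow trap: the 8 GHz example has $\hbar\omega\approx17$ μeV, below the disorder depth assumed in (*1*). Theorems 1 and 2(a) apply equally to stiff traps, at the price of larger laser detunings. Finding the largest usable contrast for a given pattern is the natural next step towards an experiment.

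## Methods

*Model* – The condensate field $\Psi$ and the reservoir $n_R$ obey

$$i\hbar\partial_t\Psi=\Big[-\tfrac{\hbar^2\nabla^2}{2M}+\tfrac12M\omega^2r^2+g_C|\Psi|^2+g_Rn_R+\tfrac{i\hbar}2(Rn_R-\gamma_C)\Big]\Psi,$$

$$\partial_tn_R=P-\gamma_Rn_R-Rn_R|\Psi|^2 .$$

We measure time in units of $1/\omega$ and set $\psi=\sqrt{R/\omega}\,\Psi$, $n=Rn_R/2\omega$, $\gamma=\gamma_C/2\omega$, $g=g_C/\hbar R$ and $\zeta=1-2ig_R/\hbar R$. In the rotating frame, after removing the zero-point energy,

$$\partial_t\psi=-iH\psi-ig|\psi|^2\psi+(\zeta n-\gamma)\psi,\qquad \partial_tn=(\partial_\theta-\Gamma)n-n|\psi|^2+s\gamma\Gamma p.\tag{7}$$

Here $H=\frac12(-\nabla^2+r^2)-\hat L-1$ and $\hat L=-i\partial_\theta$. Equivalently, $H=-\frac12D^2-1$ with $D=\nabla-i(-y,x)$. Note that $\operatorname{Re}\zeta=1$. The operator

$$Su=(\Gamma-\partial_\theta)^{-1}u=\int_0^\infty e^{-\Gamma t}u(r,\theta+t)\,dt$$

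preserves positivity, and $\Gamma S$ is an average over rotations. The uncondensed state is $\psi=0$, $n=s\gamma\,\Gamma Sp$.

*Landau levels* – With $a=\bar z/2+\partial_z$ and $b=z/2+\partial_{\bar z}$, one has $H=2b^\dagger b$, $\hat L=a^\dagger a-b^\dagger b$ and $z=a^\dagger+b$. The number states $|j,k\rangle$ have $H=2k$ and $\hat L=j-k$. Level $0$ consists of entire functions times $e^{-r^2/2}$. The kernel of $\Pi_k$ equals $1/\pi$ on the diagonal, so any $u$ in a single level satisfies $\|u\|_\infty\le\pi^{-1/2}\|u\|$. Unlabelled norms are $L^2$ norms.

*Admissible pumps* – For Schwartz functions $p_\eta\ge0$, put $n_\eta=\Gamma Sp_\eta$ and $w_\eta=(1-n_\eta)/\eta$. The family is admissible if $w_\eta\to w$ locally uniformly and, for some integer $K\ge1$ and constants $c,C>0$,

$$c\min(r^2,1/\eta)-C\le w_\eta\le C(1+r^{2K}),\qquad w\ge cr^{2K}-C.\tag{8}$$

Since $n_\eta\ge0$, also $|w_\eta|\le1/\eta$ for small $\eta$.

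We define $W_k$ by the quadratic form $\int w|\psi|^2$. Its form norm is equivalent to that of the radial weight $1+r^{2K}$, which is diagonal in $j$. Finite combinations of the $|j,k\rangle$ therefore form a core. Since $\langle j,k|r^2|j,k\rangle=j+k+1$, the operator $W$ has compact resolvent.

*Function spaces* – Let $Y$ be the domain of $H$ with its graph norm, and let $Z$ be the Sobolev space $H^2(\mathbb R^2)$. The components of $D$ are linear in $b$ and $b^\dagger$, so the norm of $Y$ controls all covariant derivatives up to second order. The inequality $|\nabla|\psi||\le|D\psi|$ and Sobolev embedding then give $\psi\in L^\infty$ and $D\psi\in L^4$. By the product rule, the products $Z\times Z\to Z$, $Z\times Y\to Y$ and $(\psi,\psi')\mapsto\bar\psi\psi'$ from $Y\times Y$ to $Z$ are bounded. Stability and convergence refer to $Y\times Z$.

*Cited theorems* – We use two standard results.

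(GP) If the generator $B$ of a strongly continuous semigroup on a Hilbert space has a uniformly bounded resolvent on $\operatorname{Re}\lambda\ge-\lambda_*$, then $\|e^{tB}\|\le C e^{-\lambda_*t}$. This is the Gearhart-Prüss theorem (*15*).

(CM) Consider $\dot u=Bu+\mathcal N(u,\delta)$ on a Hilbert space $X_c\oplus X_s$. Suppose that $\dim X_c<\infty$, that $B=0$ on $X_c$, and that $B$ generates an exponentially decaying semigroup on $X_s$. Let $\mathcal N$ be smooth, with $\mathcal N(0,\delta)=0$ and $\partial_u\mathcal N(0,0)=0$. Then for small $\delta$ there is a locally invariant graph over $X_c$, the centre manifold. It has any prescribed finite smoothness, jointly in $\delta$, and inherits unitary symmetries. A $\delta$-independent neighbourhood of $0$ is foliated by Lipschitz graphs over $X_s$, each with one base point on the manifold. Each solution approaches the solution through its base point exponentially, with uniform constants, while the latter stays near $0$ (*16–18*).

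## Supplementary Information

### 1. Two matrix elements

The generating function of the number states is

$$\sum_{j,k}\frac{u^jv^k}{\sqrt{j!k!}}\,\langle z|j,k\rangle=\pi^{-1/2}e^{-r^2/2+uz+v\bar z-uv}.$$

Multiply it by the conjugate series in variables $u',v'$ and by $\sum_Kt^KL_K(r^2)=(1-t)^{-1}e^{-tr^2/(1-t)}$. Integration over the plane gives

$$\exp\left[uu'+vv'-t(u+v')(v+u')\right].$$

A diagonal matrix element is $j!\,k!$ times the coefficient of $(uu')^j(vv')^k$. Taking the coefficient of $t^K$, and separately setting $t=1/2$, yields

$$\langle j,k|U_K|j,k\rangle=\sum_{l=0}^K\binom Kl\binom jl\binom k{K-l},\qquad \langle j,k|e^{-r^2}|j,k\rangle=\frac1{2^{j+k+1}}\binom{j+k}k.\tag{S1}$$

Radial functions are diagonal within each level. The second expression tends to zero as $j+k\to\infty$, so $\bigoplus_k\Pi_ke^{-r^2}\Pi_k$ is compact.

For $K=\nu+1$, call the first expression $d_{jk}$. It vanishes on

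$$\mathcal V=\operatorname{span}\{|j,k\rangle:j+k\le\nu\},$$

and Vandermonde's identity gives $d_{jk}\ge\binom{j+k}{\nu+1}$. In particular,

$$d_{jk}\ge1,\qquad j\le(\nu+1)d_{jk},\qquad\tbinom j\nu\le(\nu+1)d_{jk}\qquad\text{for }j+k>\nu.\tag{S2}$$

We write $d(\psi)=\sum d_{jk}|\langle j,k|\psi\rangle|^2$.

### 2. The threshold mode

Let $s\in[1/2,2]$ and $\varepsilon=s\gamma\eta$. All limits in this section are uniform in $s$. The linearization of the first equation in (7) about the uncondensed state is

$$B_s=(s\zeta-1)\gamma-\varepsilon T,\qquad T=iH/\varepsilon+\zeta w_\eta .$$

Fix $\lambda_*$ strictly between the two lowest eigenvalues of $W$.

**Lemma.** *Along a sequence $\eta\to0$, suppose that $\operatorname{Re}\xi_\eta\le\lambda_*$ and that $\psi_\eta$ and $h_\eta=(T-\xi_\eta)\psi_\eta$ are bounded in $L^2$. Then, along a subsequence, $\psi_\eta\to\psi$ strongly and $h_\eta\to h$ weakly. If $\psi\ne0$, or if $\xi_\eta$ is bounded, then $\psi$ lies in one level $k$, the numbers $\xi_\eta-2ik/\varepsilon$ converge to some $\xi$, and*

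$$(\zeta W_k-\xi)\psi=\Pi_kh.$$

*For bounded $\xi_\eta$, the level is $k=0$.*

*Proof.* We pass to subsequences freely. Taking real parts gives

$$\int w_\eta|\psi_\eta|^2-\operatorname{Re}\xi_\eta\,\|\psi_\eta\|^2=\operatorname{Re}\langle\psi_\eta,h_\eta\rangle.\tag{S3}$$

If $\operatorname{Re}\xi_\eta\to-\infty$, then $\psi_\eta\to0$ and we are done. Otherwise $\operatorname{Re}\xi_\eta$ and $\int|w_\eta||\psi_\eta|^2$ are bounded. Because $|w_\eta|\le1/\eta$, we obtain $\|\varepsilon w_\eta\psi_\eta\|^2=O(\eta)$. The equation then gives

$$\|(H-\varepsilon\operatorname{Im}\xi_\eta)\psi_\eta\|=O(\sqrt\eta).\tag{S4}$$

Hence $(1-\Pi_{k_\eta})\psi_\eta\to0$, where $2k_\eta$ is the level energy nearest to $\varepsilon\operatorname{Im}\xi_\eta$.

Let $\psi$ be the weak limit of $\psi_\eta$. Either $k_\eta=k$ is constant and $\psi$ lies in level $k$, or $k_\eta\to\infty$ and $\psi=0$. In both cases $\Pi_{k_\eta}\psi_\eta-\psi$ lies in a single level and tends weakly to zero. The compactness found in Supplementary 1 gives $\int e^{-r^2}|\psi_\eta-\psi|^2\to0$. By (8), the mass outside radius $\rho$ is $O(1/\min(\rho^2,1/\eta))$. The convergence is therefore strong in $L^2$.

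If $\psi\neq0$, the level is constant. If $\xi_\eta$ is bounded, the level is $0$. For any finite combination $u$ of number states in that level,

$$(2ik/\varepsilon-\xi_\eta)\langle u,\psi_\eta\rangle+\zeta\langle w_\eta u,\psi_\eta\rangle=\langle u,h_\eta\rangle,$$

and $w_\eta u\to wu$ by dominated convergence. When $\psi\ne0$, choosing $\langle u,\psi\rangle\ne0$ shows that the prefactor converges. Fatou's lemma puts $\psi$ in the form domain of $W_k$. Since the functions $u$ form a core, the limiting equation follows. ∎

Fix $0<\rho<\lambda_*-\lambda_0$ and consider the connected set

$$\mathcal U=\{\xi:\operatorname{Re}\xi\le\lambda_*,\ |\xi-\zeta\lambda_0|\ge\rho\}.$$

For small $\eta$, the operator $T-\xi$ is bounded below on $\mathcal U$, uniformly in $\xi$ and $\eta$. If it were not, the lemma with $\|\psi_\eta\|=1$ and $h=0$ would give an eigenvector of some $W_k$. Its eigenvalue would be $\xi/\zeta=\operatorname{Re}\xi\le\lambda_*$. This forces $k=0$ and $\xi_\eta\to\zeta\lambda_0$, a contradiction. Points with very negative real part are in the resolvent set of $T$. By connectedness, all of $\mathcal U$ is, and the resolvent is uniformly bounded there.

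On the circle $|\xi-\zeta\lambda_0|=\rho$ we have, uniformly and in operator norm,

$$(T-\xi)^{-1}\to(\zeta W_0-\xi)^{-1}\Pi_0 .$$

Indeed, take any bounded sequence $h_\eta$ and any points $\xi_\eta$ on the circle. Along a subsequence, both sides applied to $h_\eta$ converge strongly to the same vector. For the left side this is the lemma, and for the right side it follows from compactness.

The Riesz projection for this circle thus converges in norm to $|f\rangle\langle f|$ and has rank one. Since $\rho$ is arbitrary, $T$ has a simple eigenvalue $\xi_\eta\to\zeta\lambda_0$. Its right and left eigenvectors can be chosen with $\|\varphi\|=1$, $\langle\varphi^\sharp,\varphi\rangle=1$ and $\varphi,\varphi^\sharp\to f$ in $L^2$. By (S4), $\varphi\to f$ also in $Y$.

On the complementary spectral subspace, (GP) shows that $e^{-tT}$ decays at least as fast as $e^{-\lambda_*t}$. The same holds in $Y$, because the semigroup commutes with $T$.

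The leading eigenvalue of $B_s$ is $\Lambda(s)=(s\zeta-1)\gamma-\varepsilon\xi_\eta$. It satisfies

$$\operatorname{Re}\Lambda(s)=\gamma\left[s-1-s\eta(\lambda_0+o(1))\right],\qquad\Lambda'(s)=\zeta\gamma\langle\varphi^\sharp,n_\eta\varphi\rangle\to\zeta\gamma.$$

So $\operatorname{Re}\Lambda$ crosses zero once, with positive slope, at $s_\eta=1+\eta\lambda_0+o(\eta)$. At $s=s_\eta$, the complementary part of $e^{tB_s}$ decays at a rate of at least $\varepsilon(\lambda_*-\operatorname{Re}\xi_\eta)>0$. From here on, $\varphi$ and $\varphi^\sharp$ are taken at $s_\eta$.

### 3. Saturation and stability

Fix a small $\eta$, and put $\delta=s-s_\eta$ and $m=n-s\gamma n_\eta$. Equations (7) become

$$\partial_t\psi=B_s\psi-ig|\psi|^2\psi+\zeta m\psi,\qquad\partial_tm=(\partial_\theta-\Gamma)m-(s\gamma n_\eta+m)|\psi|^2.$$

The nonlinear terms are bounded polynomials on $Y\times Z$, and $B_s-B_{s_\eta}=\delta\zeta\gamma n_\eta$ is bounded on $Y$. The linear reservoir flow decays as $e^{-\Gamma t}$. We remove the imaginary number $\Lambda(s_\eta)$ by a uniformly rotating phase. Then (CM) applies with $X_c=\mathbb C\varphi$.

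Let $\alpha=\langle\varphi^\sharp,\psi\rangle$. Phase symmetry and the invariance of the centre manifold give

$$\psi=\alpha\varphi+O(|\alpha|^3+|\delta\alpha|),\qquad m=-|\alpha|^2S(s_\eta\gamma n_\eta|\varphi|^2)+O(|\alpha|^4+|\delta||\alpha|^2).$$

Projecting the equation for $\psi$ onto $\varphi^\sharp$, we find

$$\frac{d|\alpha|}{dt}=|\alpha|\left[\operatorname{Re}\Lambda(s)-\operatorname{Re}\beta\,|\alpha|^2+O(|\alpha|^4+|\delta||\alpha|^2)\right],$$

$$\beta=\left\langle\varphi^\sharp,\left[ig|\varphi|^2+\zeta S(s_\eta\gamma n_\eta|\varphi|^2)\right]\varphi\right\rangle .$$

As $\eta\to0$, we have $\varphi\to f$ in $L^2\cap L^\infty$ and $\varphi^\sharp\to f$ in $L^2$, while $n_\eta\to1$ boundedly and pointwise. The term containing $g$ becomes purely imaginary, so

$$\operatorname{Re}\beta\to\gamma\int|f|^2\,S|f|^2>0.$$

The bifurcation is therefore supercritical for small $\eta$, whatever the values of $g_C$, $g_R$ and $\Gamma$.

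For small $\delta>0$ there is exactly one invariant circle in a fixed disc of the $\alpha$ plane. It has $|\alpha|^2\sim\operatorname{Re}\Lambda(s)/\operatorname{Re}\beta$ and attracts every nonzero point of that disc exponentially. It corresponds to a solution $\psi=e^{-i\mu t}\psi_*$ with a stationary reservoir in the rotating frame.

By the foliation in (CM), this solution is orbitally stable. It attracts all data near the uncondensed state except those on the fibre through the origin, which has real codimension two. This proves selection.

As $\delta\to0$, the normalized state $\hat\psi=\psi_*/\|\psi_*\|$ tends to $\varphi$ in $Y$, up to a phase. We choose $\delta_\eta\le\eta$ so small that $\|\hat\psi-\varphi\|_Y$, $\|\psi_*\|_Y$, $\|m\|_\infty$ and $|\mu+\operatorname{Im}\Lambda(s_\eta)|$ are all at most $\eta$. Then $\hat\psi\to f$ in $Y$ as $\eta\to0$.

### 4. Local convergence and angular momentum

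The stationary equation writes $H\hat\psi$ as a uniformly bounded function times $\hat\psi$. Thus $H(\hat\psi-f)=H\hat\psi$ is bounded in $L^\infty$ and tends to zero in $L^2$, hence also in $L^4$. Interior elliptic estimates give $\hat\psi\to f$ in $C^1$ on compact sets.

Since $\hat L=r^2-i(xD_y-yD_x)$ and $D\hat\psi\to Df$ in $L^2$, it remains to show that $r\hat\psi\to rf$ in $L^2$. We split

$$r=\min(r,\eta^{-1/2})+(r-\eta^{-1/2})_+ .$$

For the first part, (S3) gives $\int w_\eta|\varphi|^2\to\lambda_0=\int w|f|^2$. Subtracting the integral over a disc of radius $\rho$ and using (8), we obtain

$$\limsup_{\eta\to0}\ c\int_{r>\rho}\min(r^2,1/\eta)|\varphi|^2\le\int_{r>\rho}(w+C)|f|^2.$$

The right side vanishes as $\rho\to\infty$. Together with $\|\hat\psi-\varphi\|\le\eta$, this gives $\min(r,\eta^{-1/2})\hat\psi\to rf$.

For the second part, put $\chi=\min\{(r-\eta^{-1/2})_+,J\}$. Pairing the stationary equation with $\chi^2\hat\psi$ and taking real parts yields

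$$\int\chi^2(\gamma-n)|\hat\psi|^2=\int\chi\nabla\chi\cdot\operatorname{Im}\big(\overline{\hat\psi}D\hat\psi\big).$$

By (8), $\gamma-n\ge c\gamma/2$ on the support of $\chi$ for small $\eta$. The Cauchy-Schwarz inequality and the limit $J\to\infty$ give

$$\|(r-\eta^{-1/2})_+\hat\psi\|\le\frac2{c\gamma}\,\|D\hat\psi\|_{L^2(r>\eta^{-1/2})}\to0.$$

This completes the proof of Theorem 3. ∎

### 5. Proof of Theorem 1

*Generic points.* For $1\le k\le\nu$, the level-$k$ part of $\mathcal V$ has dimension $\nu-k+1\le\nu$. Evaluate a basis at $z_1,\dots,z_{\nu-k+1}$. The determinant is real-analytic in the points. It is not identically zero, because the basis functions are linearly independent.

After an arbitrarily small displacement, we may therefore assume that the points are distinct and that all $\nu$ determinants are nonzero. A nonzero function in $\mathcal V$ that lies in one level and vanishes at every $z_l$ must then lie in level $0$. It is a multiple of the normalized function $f_*\propto Fe^{-r^2/2}$.

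*Admissibility.* Put $\tilde w=w-\Gamma^{-1}\partial_\theta w$, which is $U_{\nu+1}$ plus a Schwartz function. Then $(1-p_\eta)/\eta\to\tilde w$ locally uniformly. We have $1-e^{-t}\le t$ for all $t$. Also $1-e^{-t}\ge\frac12\min(t,1)$ for $t\ge0$, and $1-e^{-t}\ge2t$ for $-1\le t\le0$.

These inequalities give the radial bounds in (8) for $(1-p_\eta)/\eta$, with $K=\nu+1$. The average $\Gamma S$ preserves them, and $\Gamma S\tilde w=w$. So (2) is admissible.

*Lowest eigenvalue.* The quadratic form of $W$ is

$$Q_\sigma(\psi)=d(\psi)+\sum_{k,l}\int G_\sigma(z-z_l)\,|\Pi_k\psi|^2\ \ge0,$$

and $Q_\sigma(f_*)=O(\sigma^2)$. We claim that $Q_\sigma\ge c_*>0$ on unit vectors orthogonal to $f_*$, for all small $\sigma$.

Suppose instead that such vectors $\psi_\sigma$ have $Q_\sigma(\psi_\sigma)\to0$ along a sequence $\sigma\to0$. By (S2), a subsequence converges to a unit vector $\psi\in\mathcal V$ orthogonal to $f_*$. Each level component converges uniformly (see Methods), so $\Pi_k\psi(z_l)=0$ for all $k$ and $l$. Genericity makes $\psi$ a multiple of $f_*$, a contradiction.

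By the min-max principle, the second eigenvalue of $W$ is at least $c_*$, while $\lambda_0=O(\sigma^2)$. Hence $\lambda_0$ is simple. Its eigenfunction $f_\sigma$ satisfies $c_*(1-|\langle f_\sigma,f_*\rangle|^2)\le Q_\sigma(f_*)$, so $f_\sigma\to f_*$ up to a phase. Since $W$ is block diagonal, $f_\sigma$ lies in level $0$.

*Conclusion.* We have $d(f_\sigma)\le\lambda_0\to0$. By (S2), $\langle f_\sigma,\hat Lf_\sigma\rangle\to\langle f_*,\hat Lf_*\rangle$, and this limit is the value in Eq. (1). The entire factor of $f_\sigma$ converges locally uniformly to a multiple of $F$. By Hurwitz's theorem, $f_\sigma$ has exactly $\nu$ simple zeros in the disc, near the $z_l$.

Fix such a $\sigma$ and apply Theorem 3. Simple holomorphic zeros are nondegenerate and have index $+1$. They persist under the $C^1$ convergence, and no others appear in the disc. The last assertion of Theorem 1 follows from the reflection symmetry of the laboratory-frame equations. ∎

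### 6. Proof of Theorem 2

*(a)* Let $v=(1-i\nu/\Gamma)z^\nu/\sqrt{\nu!}$. Then

$$\frac{1-p_\eta}\eta\to AU_{\nu+1}-2\operatorname{Re}v=(1-\Gamma^{-1}\partial_\theta)w,\qquad w=AU_{\nu+1}-\frac{z^\nu+\bar z^\nu}{\sqrt{\nu!}}.$$

The bounds $1-2\eta|v|\le|1+\eta v|^2\le e^{2\eta|v|}$ give admissibility as in Supplementary 5.

Since $z=a^\dagger+b$, the form of $W$ is

$$A\,d(\psi)-\frac2{\sqrt{\nu!}}\operatorname{Re}\langle\psi,a^\nu\psi\rangle.$$

On $\mathcal V$, its only nonzero matrix elements connect $|0,0\rangle$ and $|\nu,0\rangle$, and they equal $-1$. The restriction to $\mathcal V$ thus has lowest eigenvalues $-1$ and $0$. By min-max, the two lowest eigenvalues of $W$ are at most $-1$ and $0$.

By (S2), unit vectors satisfy $\|a^\nu\psi\|^2/\nu!\le1+(\nu+1)d(\psi)$. Any unit vector with non-positive form value therefore has $d(\psi)=O(1/A)$ and bounded $\|a^\nu\psi\|$. It lies within $o(1)$ of its projection onto $\mathcal V$, and its form value is at least that of the projection minus $o(1)$.

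Applied to the span of the two lowest eigenvectors, this shows that the eigenvalues converge to $-1$ and $0$ as $A\to\infty$. The lowest eigenfunction converges to

$$\frac{|0,0\rangle+|\nu,0\rangle}{\sqrt2}\ \propto\ \Big(1+\frac{z^\nu}{\sqrt{\nu!}}\Big)e^{-r^2/2}.$$

This function has the stated zeros and $\langle\hat L\rangle=\nu/2$. The proof concludes as in Supplementary 5.

*(b)* Put $\rho=\eta r^2$. The operator $\Gamma S$ multiplies $e^{2i\theta}$ by $\Gamma/(\Gamma-2i)$. After a rotation of the axes,

$$n_\eta=e^{-\rho}\left(1+\kappa\rho\cos2\theta+q^2\rho^2/4\right),\qquad w=r^2(1-\kappa\cos2\theta).$$

Since $q^2\le2$,

$$1-e^{-\rho}(1+\kappa\rho+\rho^2/2)\le1-n_\eta\le2\rho .$$

The left side is at least $(1-\kappa)\rho e^{-\rho}$ and tends to $1$ as $\rho\to\infty$. It is therefore at least $c\min(\rho,1)$, and the family is admissible with $K=1$.

Writing $a=(X+i\mathcal P)/\sqrt2$, we find

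$$W_k=a^\dagger a+k+1-\tfrac\kappa2(a^2+a^{\dagger2})=\tfrac12\left[(1-\kappa)X^2+(1+\kappa)\mathcal P^2\right]+k+\tfrac12 .$$

This is an oscillator of frequency $\sqrt{1-\kappa^2}$, shifted by $k$. The ground state of $W$ is simple and lies in level $0$. It is a Gaussian with $\langle a^\dagger a\rangle=\frac12[(1-\kappa^2)^{-1/2}-1]$, so Theorem 3 gives Eq. (5). Finally, $\Gamma\ge2$ implies $\sqrt2\,\Gamma/\sqrt{\Gamma^2+4}\ge1$, so every $\kappa\in(0,1)$ is attainable. ∎
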